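# Two static potentials and the sharp volume bound in $M^3\times S^1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Chen–Jin volume bound for hypersurfaces in $M^3\times S^1$, including the full equality case. At equality, we differentiate the inequality with respect to the ambient metric. On a double cover this yields two static potentials. Their Wronskian is a Killing field, and its flow is the global product structure.

## 1. Introduction

Let $(M,g_{\rm hyp})$ be a closed, connected, oriented three-manifold of sectional curvature $-1$, and let $V$ be its volume. Put $N=M\times S^1$, let $p:N\to M$ be the projection, and let $\alpha=[M\times\{\mathrm{pt}\}]\in H_3(N;\mathbb Z)$.

**Theorem** (Chen–Jin [CJ])**.** *Let $g$ be a smooth metric on $N$ with $\mathrm{Sc}_g\ge-6$. Every closed embedded hypersurface $\Sigma$ representing $\alpha$ satisfies*
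$$\operatorname{vol}_g(\Sigma)\ge V.$$
*Equality holds if and only if, after a diffeomorphism preserving $\alpha$, we have $g=g_{\rm hyp}+h$ for a metric $h$ on $S^1$, and $\Sigma=M\times\{\mathrm{pt}\}$.*

### Previous work

To my knowledge, [CJ] contains the only previous proof. Its inequality combines the Schoen–Yau stability argument [SY], in the Yamabe form due to Cai–Galloway [CG], with Perelman's work. Most of that proof concerns equality, and it has four stages.

1. The hypersurface is shown to be isometric to $M$. This uses a Yamabe minimizer, Schoen's theorem that a Yamabe metric realizing a nonpositive Yamabe invariant is Einstein, and Besson–Courtois–Gallot rigidity.
2. A constant mean curvature foliation is built by the implicit function theorem. Moraru's area comparison theorem [Mor], which extends work of Nunes [Nu], then gives a local splitting.
3. The splitting is continued across $N$, following Bray–Brendle–Neves [BBN] and Zhu [Z]. This requires limits of currents, embeddedness of the limiting leaf, and the strong maximum principle.
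4. Mostow rigidity identifies the resulting mapping torus.

### What is new

We replace stages 1–3 by a linear argument that uses none of the tools listed in them. We keep $\Sigma$ fixed and vary the metric. The inequality then forces the solution of $(2-\Delta)w=\delta_\Sigma$ to be a static potential away from $\Sigma$. The two lifts of $\Sigma$ to a double cover give two such potentials $u,v$. The flow of
$$X=u\nabla v-v\nabla u$$
splits all of $N\setminus\Sigma$ at once, and the static equation shows that $\Sigma$ is hyperbolic.

For the inequality we use the usual stability argument, with a first eigenfunction in place of the Yamabe quotient. The last step is a shortened form of stage 4.

Several ingredients are classical, and we prove what we need of them. Static potentials arise as Lagrange multipliers for scalar curvature in [FM, Co]; see also [MT]. Their ODE properties are in [Co]. Their restriction to minimal hypersurfaces is used for local splitting results in [Ga, HMM]. The fact that two potentials give a Killing field appears in [La] and [HPW, Lemma 3.1]. The new point is that the equality case supplies two independent potentials, and that these give the global splitting directly.

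### Quoted results

Besides basic Riemannian geometry and linear elliptic theory, we use the following four results.

**(A) Minimizing cycles** [FF, Si]. In a closed oriented Riemannian four-manifold, each class in $H_3(\,\cdot\,;\mathbb Z)$ contains an integral cycle of least mass. Every such cycle is a finite sum, with positive integer multiplicities, of disjoint, smooth, closed, connected, oriented, embedded, stable minimal hypersurfaces.

**(B) Perelman's volume estimate** ([P, §8] and [KL]; stated in this form in [AST, Theorem 3.1]). Let $\Gamma$ be a closed oriented Riemannian three-manifold, and let $\lambda$ be the lowest eigenvalue of $-4\Delta+\mathrm{Sc}_\Gamma$. Then
$$\operatorname{vol}(\Gamma)\,\bigl(\max\{-\lambda,0\}/6\bigr)^{3/2}\ge v_3\|\Gamma\|.$$
Here $\|\cdot\|$ is simplicial volume and $v_3$ is the volume of the regular ideal tetrahedron.

**(C) Gromov–Thurston** [Gr]. We have $v_3\|M\|=V$. If $\Gamma\to M$ has degree $d$, then $\|\Gamma\|\ge|d|\,\|M\|$.

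**(D) Mostow rigidity** [Mos]. A homotopy equivalence between closed hyperbolic three-manifolds is homotopic to a unique isometry.

All four are also used in [CJ], where (B) appears as the computation of the Yamabe invariant. An input like (B) is unavoidable, since for product metrics the theorem already contains Schoen's volume conjecture in dimension three. We do not use any characterization of equality in (B).

Throughout, $\Delta=\operatorname{tr}\nabla^2$. We write $\nu$ for a unit normal of a hypersurface and $A$ for its second fundamental form.

## 2. The inequality

We allow a general ambient manifold, so that the result also applies to covers of $N$.

**Lemma 1.** *Let $(Y,g)$ be a closed oriented four-manifold with $\mathrm{Sc}_g\ge-6$, and let $q:Y\to M$ be continuous. Let $S\subset Y$ be a closed oriented embedded hypersurface with $q_*[S]\ne0$. Then $\operatorname{vol}(S)\ge V$. If equality holds, then $S$ is connected and totally geodesic, and $\operatorname{Ric}(\nu,\nu)=0$ along $S$.*

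*Proof.* Take a least-mass cycle homologous to $S$. One of its components, $\Gamma$, has nonzero degree over $M$. Stability says that
$$Q(f):=\int_\Gamma\Bigl(|\nabla f|^2-\bigl(\operatorname{Ric}(\nu,\nu)+|A|^2\bigr)f^2\Bigr)\ge0\qquad\text{for all }f\in C^\infty(\Gamma).$$
Let $f$ be a first eigenfunction of $-4\Delta_\Gamma+\mathrm{Sc}_\Gamma$, with eigenvalue $\lambda$ and $\int_\Gamma f^2=1$. The Gauss equation $\mathrm{Sc}_\Gamma=\mathrm{Sc}_g-2\operatorname{Ric}(\nu,\nu)-|A|^2$ gives
$$\lambda+6=2Q(f)+\int_\Gamma\Bigl(2|\nabla f|^2+\bigl(\mathrm{Sc}_g+6+|A|^2\bigr)f^2\Bigr)\ge0.\tag{1}$$
By (B) and (C),
$$V\le v_3\|\Gamma\|\le\operatorname{vol}(\Gamma)\bigl(\max\{-\lambda,0\}/6\bigr)^{3/2}\le\operatorname{vol}(\Gamma)\le\operatorname{vol}(S).\tag{2}$$
In particular, the least mass in the class of $S$ is at least $V$.

If $\operatorname{vol}(S)=V$, we may therefore take $S$ itself as the least-mass cycle. Then (2) gives $S=\Gamma$ and $\lambda=-6$. By (1), $f$ is constant, $A=0$ and $Q(1)=0$. Thus the constant function $1$ minimizes $Q$, and its Euler–Lagrange equation is $\operatorname{Ric}(\nu,\nu)=0$. ∎

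Taking $(Y,q,S)=(N,p,\Sigma)$ proves the inequality in the theorem. Slices of $g_{\rm hyp}+h$ have volume $V$, so it remains to show that equality forces a product.

## 3. Equality gives a static potential

For a closed embedded hypersurface $S\subset Y$, the functional $\phi\mapsto\int_S\phi$ is bounded on $H^1(Y)$ by the trace theorem. The Riesz representation theorem gives a unique $w_S\in H^1(Y)$ with
$$\int_Y\bigl(\langle\nabla w_S,\nabla\phi\rangle+2w_S\phi\bigr)=\int_S\phi\qquad\text{for all }\phi\in H^1(Y).\tag{3}$$

**Lemma 2.** *In the setting of Lemma 1, suppose that $\operatorname{vol}(S)=V$. Then $w=w_S$ is smooth on $Y\setminus S$, where it satisfies*
$$\Delta w=2w,\qquad \nabla^2w=w\,(\operatorname{Ric}+2g).\tag{4}$$

*Proof.* Smoothness and the first equation follow from (3) and interior regularity.

The linearization of scalar curvature at $g$, and its formal adjoint, are
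$$Lk=-\Delta\operatorname{tr}k+\operatorname{div}\operatorname{div}k-\langle\operatorname{Ric},k\rangle,\qquad L^*w=\nabla^2w-(\Delta w)g-w\operatorname{Ric}.$$
In dimension four, $L(\phi g)=-3\Delta\phi-\phi\,\mathrm{Sc}_g$.

Let $k$ be a smooth symmetric two-tensor with compact support in $Y\setminus S$. Since $\Delta-2$ is invertible on $Y$, there is a smooth function $\phi$ with
$$3(\Delta-2)\phi=Lk.$$
Then $L(k+\phi g)=-\phi\,(\mathrm{Sc}_g+6)$. For small $t$ of either sign, the metrics $g_t=g+t(k+\phi g)$ therefore satisfy
$$\mathrm{Sc}_{g_t}+6=(1-t\phi)(\mathrm{Sc}_g+6)+O(t^2)\ge-Ct^2$$
for some constant $C>0$. Hence $(1+Ct^2)g_t$ has scalar curvature at least $-6$.

By Lemma 1, the volume of $S$ in the metric $(1+Ct^2)g_t$ is smallest at $t=0$. Since $k$ vanishes near $S$, the derivative of this volume at $t=0$ is $\frac32\int_S\phi$. Using (3), we obtain
$$0=3\int_S\phi=3\int_Yw\,(2-\Delta)\phi=-\int_Yw\,Lk=-\int_Y\langle L^*w,k\rangle.$$
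As $k$ is arbitrary, $L^*w=0$ on $Y\setminus S$. Together with $\Delta w=2w$, this is (4). ∎

## 4. Rigidity

Assume that $\operatorname{vol}_g(\Sigma)=V$. By Lemma 1, $\Sigma$ is connected and totally geodesic, and $\operatorname{Ric}(\nu,\nu)=0$ along it. It does not separate $N$, because $\alpha\ne0$. Cutting $N$ along $\Sigma$ gives a compact connected manifold $W$ whose boundary consists of two copies $\Sigma_0,\Sigma_1$ of $\Sigma$.

### Step 1. Two independent potentials

Glue two copies of $W$ cyclically to form a Riemannian double cover $Y\to N$. Regard $W$ as one half of $Y$, so that $\Sigma_0$ and $\Sigma_1$ are the two lifts of $\Sigma$. Each has volume $V$ and degree one under $Y\to N\to M$. By Lemma 2, the functions
$$u=w_{\Sigma_0},\qquad v=w_{\Sigma_1}$$
both solve (4) in the interior of $W$.

Their restrictions to $W$ are linearly independent. Indeed, suppose that $w=au+bv$ vanishes in the interior of $W$. Then its trace on $\Sigma_0\cup\Sigma_1$ vanishes, and (3) gives
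$$\int_Y\bigl(|\nabla w|^2+2w^2\bigr)=a\int_{\Sigma_0}w+b\int_{\Sigma_1}w=0.$$
So $w=0$ on $Y$. By (3) again, $a\int_{\Sigma_0}\phi+b\int_{\Sigma_1}\phi=0$ for every $\phi$, and hence $a=b=0$.

Every solution $w$ of (4) in the interior of $W$ has the following three properties.

**(i)** *It extends smoothly to $W$.* In normal coordinates $(x,s)$ on a collar of $\partial W$, it solves the linear ODE
$$\partial_s^2w=\bigl(\operatorname{Ric}(\partial_s,\partial_s)+2\bigr)w.$$
The coefficient is smooth up to $s=0$, and the initial data at a small $s=\varepsilon>0$ are smooth in $x$.

**(ii)** *If $w$ and $dw$ vanish at one point of $W$, then $w\equiv0$.* Along any curve in $W$, equation (4) is a homogeneous linear first-order system for $(w,dw)$.

**(iii)** *It is constant on each $\Sigma_i$.* Since $\Sigma_i$ is totally geodesic,
$$\Delta_{\Sigma_i}w=\Delta w-\nabla^2w(\nu,\nu)=-\operatorname{Ric}(\nu,\nu)\,w=0,$$
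and $\Sigma_i$ is closed and connected.

### Step 2. A Killing field normal to the boundary

Put $X=u\nabla v-v\nabla u$ on $W$. By (4), $u\nabla^2v=v\nabla^2u$. Hence, for every vector $Z$,
$$\nabla_ZX=(Zu)\nabla v-(Zv)\nabla u.\tag{5}$$
Thus $\nabla X$ is skew-symmetric, and $X$ is a Killing field.

By (iii), along $\Sigma_i$ we have
$$X=(u\,\partial_\nu v-v\,\partial_\nu u)\,\nu.\tag{6}$$
By (5) and (iii), $\nabla_ZX=0$ for $Z$ tangent to $\Sigma_i$, so $|X|$ is constant on $\Sigma_i$.

This constant is nonzero. Otherwise the determinant in (6) would vanish, so some nontrivial combination $w$ of $u$ and $v$ would have $w=\partial_\nu w=0$ at a point of $\Sigma_i$. By (iii) and (ii), $w$ would vanish on $W$, contradicting independence.

Multiply $X$ by a constant so that it is the inward unit normal along $\Sigma_0$.

*(In the model $W=M\times[0,\ell]$, the functions $u$ and $v$ are multiples of $\cosh(\sqrt2(\ell-t))$ and $\cosh(\sqrt2\,t)$, and $X=\partial_t$.)*

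### Step 3. The flow splits $W$

Let $\Phi(x,t)$ be the flow of $X$ starting at $x\in\Sigma_0\cong\Sigma$. Follow it up to the first time $\ell\in(0,\infty]$ at which some orbit reaches $\Sigma_1$. No orbit returns to $\Sigma_0$, where $X$ points inward, so $\Phi$ is injective.

Since $X$ is Killing, $\Phi^*g$ is independent of $t$. Evaluating it at $t=0$ gives
$$\Phi^*g=g_\Sigma+dt^2.$$
In particular $\ell V\le\operatorname{vol}(W)$, so $\ell$ is finite.

Where $X\neq0$, the hyperplane field $X^\perp=\ker(u\,dv-v\,du)$ is integrable. Both $\Phi(\Sigma\times\{\ell\})$ and $\Sigma_1$ are closed connected integral hypersurfaces of it, and hence leaves. They meet, so they coincide. Thus $\Phi:\Sigma\times[0,\ell]\to W$ takes boundary to boundary, and its image is both open and closed. Since $W$ is connected,
$$(W,g)\cong\bigl(\Sigma\times[0,\ell],\ g_\Sigma+dt^2\bigr).\tag{7}$$

By (6) and (iii), one of $u,v$ is a nonzero constant on $\Sigma_0$. Its Hessian vanishes on $T\Sigma_0$, because $\Sigma_0$ is totally geodesic. So (4) gives $\operatorname{Ric}=-2g$ on $T\Sigma_0$. By (7), this says that $\operatorname{Ric}_\Sigma=-2g_\Sigma$. As $\dim\Sigma=3$, the metric $g_\Sigma$ has sectional curvature $-1$.

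### Step 4. Regluing

Now regard $\Phi$ as a map into $N$. Then $\Phi(x,0)=x$ and $\Phi(x,\ell)=\psi(x)$ for an isometry $\psi$ of $\Sigma$. By (7), $(N,g)$ is the Riemannian mapping torus of $\psi$.

Gluing $\mathbb Z$ copies of $W$ end to end gives the infinite cyclic cover of $N$ defined by intersection number with $[\Sigma]=\alpha$. This cover is $M\times\mathbb R$. By (7), it deformation retracts onto a lift of $\Sigma$. Hence $p|_\Sigma:\Sigma\to M$ is a homotopy equivalence, and it has degree one because $[\Sigma]=\alpha$.

By (D), $p|_\Sigma$ is homotopic to a unique isometry $j:\Sigma\to M$. The map $p\circ\Phi$ is a homotopy from $p|_\Sigma$ to $p|_\Sigma\circ\psi$. Uniqueness gives $j\circ\psi=j$, so $\psi=\mathrm{id}$. Therefore
$$F:\bigl(M\times\mathbb R/\ell\mathbb Z,\ g_{\rm hyp}+dt^2\bigr)\longrightarrow(N,g),\qquad F(y,t)=\Phi\bigl(j^{-1}(y),t\bigr),$$
is an isometry taking $M\times\{0\}$ onto $\Sigma$. Since $\deg j=1$, it carries the slice class to $[\Sigma]=\alpha$. This proves the theorem. ∎
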